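\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\hod}{HOD}
\DeclareMathOperator{\interior}{Int}
\newcommand{\id}{\mathrm{id}}
\newcommand{\restrict}{\!\upharpoonright\!}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\UU}{\mathbf U}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}

\title[Complete Mammen spaces without ultrafilters]{Complete Mammen spaces and maximal independent families without ultrafilters}
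\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We investigate how much Choice is contained in the existence of a complete Mammen space, or of an irresolvable space, on a countable set.

We construct, without large cardinals, a model of ZF+DC in which there is a maximal independent family and a complete Mammen space with a countable universe, while every ultrafilter on every set is principal. In this model there are no maximal perfect topologies, which answers a question of Mammen and T\"ornquist. The main tool is a homogeneous proper forcing which destroys all ultrafilters on $\omega$ at once and preserves selective independent families.

On the other hand, we prove in ZF+DC that a countable complete Mammen space yields a non-principal ultrafilter or a Vitali set, and that a maximal independent family always yields a Vitali set.

Finally, we show it is consistent with ZFC that there is a coanalytic maximal independent family but no projective non-principal ultrafilter.
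\end{abstract}

\maketitle

\section{Introduction}

Mammen's model of the interface between the mind and the world leads to a class of topological structures, whose set theory was studied by Mammen and T\"ornquist in \cite{MT}. This paper compares these structures with the two classical non-constructive objects, ultrafilters and Vitali sets.

A topology is called \emph{perfect} if its non-empty open sets are infinite.

\begin{definition}
A \emph{Mammen space} $(U,\mathcal S,\mathcal C)$ consists of a set $U\neq\emptyset$ (the \emph{universe}), a perfect Hausdorff topology $\mathcal S$ on $U$ (the \emph{sense categories}), and a family $\mathcal C\subseteq\mathcal P(U)$ (the \emph{choice categories}) such that:
\begin{enumerate}
\item $\mathcal C$ has a non-empty member, and each such member includes a singleton from $\mathcal C$;
\item $\mathcal C$ is closed under finite unions, finite intersections, and intersections with members of $\mathcal S$;
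\item $\mathcal S\cap\mathcal C=\{\emptyset\}$.
\end{enumerate}
The space is \emph{complete} if every subset of $U$ is the union of a sense category and a choice category.
\end{definition}

The topology of a complete Mammen space is \emph{irresolvable}, that is, no dense set has a dense complement. In ZFC irresolvability is a property of ultrafilters: by a theorem of El'kin \cite{Elkin}, a topology is irresolvable just in case it contains a base for an ultrafilter. Hoffmann-J{\o}rgensen obtained complete Mammen spaces from \emph{maximal} perfect topologies, in which every point determines a non-principal ultrafilter.

It was shown in \cite{MT} that maximal perfect topologies exist in the first Cohen model, so the full Axiom of Choice is not needed. It was also shown there that a countable complete Mammen space yields non-measurable sets and sets without the Baire property (see also \cite{GH}). The first open problem of \cite{MT} is whether the detour through maximal topologies can be avoided:

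\medskip

\noindent{\bf Question I} (\cite[Question 1]{MT}). If there is a complete Mammen space, must there be a maximal perfect topology?

\medskip

More broadly, \cite[Question 3]{MT} asks how weak a Choice principle suffices for completeness. We will show that the answer to Question I is no, and that completeness does not require any ultrafilter at all. The same holds for the other classical source of irresolvable spaces, maximal independent families. Below, DC is the Axiom of Dependent Choice.

\medskip

\noindent{\bf Theorem A.} {\it If ZF is consistent, then so is ZF+DC together with the following statements.
\begin{enumerate}
\item There is a maximal independent family on $\omega$.
\item There is a complete Mammen space with universe $\omega$, and its topology is zero-dimensional.
\item Every ultrafilter on every set is principal. In particular, no infinite set carries a maximal perfect topology.
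\end{enumerate}}

\medskip

Models of (3) were found by Blass \cite{Blass} and, with DC, by Pincus and Solovay \cite{PS}. Schilhan \cite{Schilhan} obtained (1), and many other maximal objects, together with DC and without a well-ordering of the reals. His model, like the first Cohen model, contains non-principal ultrafilters, and we know of no earlier model of (1) or (2) which does not.

In the other direction, we will show that ultrafilters can only be avoided at the price of a Vitali set:

\medskip

\noindent{\bf Theorem B.} {\it Assume ZF+DC.
\begin{enumerate}
\item If there is a perfect irresolvable topology on $\omega$, in particular if there is a complete Mammen space with a countable universe, then there is a non-principal ultrafilter on $\omega$ or there is a Vitali set.
\item If there is a maximal independent family on $\omega$, then there is a Vitali set.
\end{enumerate}}

\medskip

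Over ZF+DC, part (1) strengthens the non-measurability theorem of \cite{MT}. Part (2) accounts for the fact that maximal independent families do not exist when all sets are Baire measurable, Lebesgue measurable or Ramsey (see \cite{BFK,HLZ}). It also excludes them from models with ultrafilters, such as $L(\mathbb R)[\mathcal U]$. So neither of the statements ``there is a maximal independent family'' and ``there is a non-principal ultrafilter on $\omega$'' implies the other.

The proof of Theorem A also gives a result on definability in ZFC.

\medskip

\noindent{\bf Theorem C.} {\it There is a generic extension of $L$ which has a $\Pi^1_1$ maximal independent family and a complete Mammen space $(\omega,\mathcal S,\mathcal C)$ with $\mathcal S$ a $\Sigma^1_2$ set, but in which no non-principal ultrafilter on $\omega$ is definable from ordinals and reals.}

\medskip

The usual way to rule out definable ultrafilters is to add a generic real which can be flipped on a cofinite set. Such a real splits every infinite set of the ground model, and so destroys the spaces we wish to keep. Our starting point is instead the forcing from Shelah's proof of the consistency of $\mathfrak i<\mathfrak u$ (\cite{Shelah}; see also \cite{CFG}), which destroys one given ultrafilter and preserves a suitable independent family. An iteration which picks the ultrafilters one at a time lacks the homogeneity needed to control definable sets. We therefore define a forcing which adds a real for every ultrafilter simultaneously. It is not a product: each of these reals may depend on all the others, on a set which is small for its own ultrafilter. Most of the work lies in showing that this forcing still preserves the independent family (Theorem \ref{t.pres}).

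\section{Mathematical background}

The material in this section is essentially known. We include proofs, since we need the statements in a particular form. Our general references are \cite{Jech} and, for proper forcing, \cite{Abraham}.

\subsection{General observations}

\begin{lemma}[ZF]\label{l.basic}
Let $\mathcal S$ be a perfect topology on $U\neq\emptyset$.
\begin{enumerate}[(a)]
\item If $\mathcal S$ is Hausdorff and every dense set has dense interior, then $\mathcal S$ and its nowhere dense sets form a complete Mammen space.
\item If $(U,\mathcal S,\mathcal C)$ is a complete Mammen space, then $\mathcal S$ is irresolvable.
\item If $\mathcal S$ is a maximal perfect topology, then $U$ carries a non-principal ultrafilter.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The nowhere dense sets form an ideal which contains the singletons and no non-empty open set, so we have a Mammen space. For any $Y\subseteq U$, the set $Y\setminus\interior Y$ has dense complement, and so it is nowhere dense.

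(b) If $Y$ and $U\setminus Y$ both had empty interior, both would belong to $\mathcal C$, and then $U\in\mathcal S\cap\mathcal C$.

(c) By maximality, a set which meets each open set in an empty or infinite set is open. This applies to cofinite sets, and then to dense sets. So sets with empty interior are closed. Fix $x\in U$, and let $Y\subseteq U\setminus\{x\}$. If $x$ is in the closure of $\interior Y$, then $\{x\}\cup\interior Y$ is open. Otherwise $x$ has a neighbourhood disjoint from $Y$, because $Y\setminus\interior Y$ is closed. So the punctured neighbourhoods of $x$, which are infinite, generate an ultrafilter.
\end{proof}

\subsection{Selective independent families}

For $\A\subseteq\mathcal P(\omega)$ and a finite partial function $s$ from $\A$ to $2$, let
$$
\A^s=\{n\in\omega:(\forall A\in\dom s)\ (n\in A\iff s(A)=1)\}.
$$
We call these sets \emph{basic}. The family $\A$ is \emph{independent} if all basic sets are infinite. It is then maximal if and only if for each $Y\subseteq\omega$ some basic set is almost contained in $Y$ or in $\omega\setminus Y$.

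For the rest of this section we work in ZFC. Let $\A$ be an independent family which separates the points of $\omega$. The basic sets generate a perfect zero-dimensional Hausdorff topology $\mathcal S_\A$, and topological terms applied to subsets of $\omega$ will refer to it. Let $\F$ be the filter of sets with dense interior. It contains the cofinite sets. The following is a version of a notion from \cite{Shelah}.

\begin{definition}\label{d.sel}
$\A$ is \emph{selective} if for all dense sets $Y_0\supseteq Y_1\supseteq\cdots$ there is $\{n_0<n_1<\cdots\}\in\F$ such that $n_0\in Y_0$ and $n_{k+1}\in Y_{n_k+1}$ for all $k$.
\end{definition}

\begin{lemma}\label{l.sel}
Let $\A$ be selective.
\begin{enumerate}[(a)]
\item Every dense set is in $\F$. Hence $\A$ is maximal, and $\mathcal S_\A$ is the topology of a complete Mammen space.
\item If $C_j\in\F$ for $j\in\omega$, then some $C\in\F$ is almost contained in every $C_j$ and satisfies $C\setminus j\subseteq C_j$ for infinitely many $j$.
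\item Let $\emptyset\neq R\subseteq[\omega]^{<\omega}$ be closed under subsets, and suppose that $\{n:e\cup\{n\}\in R\}$ is dense for each $e\in R$. Then $[C]^{<\omega}\subseteq R$ for some $C\in\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use a constant sequence and Lemma \ref{l.basic}(a). For (b), use $Y_j=C_0\cap\dots\cap C_j$ and the values $j=n_k+1$. For (c), let $Y_j$ be the set of $n$ such that $e\cup\{n\}\in R$ for all $e\in R$ with $e\subseteq j$. By induction, $\{n_0,\dots,n_k\}\in R$ for all $k$.
\end{proof}

\begin{lemma}[\cite{Shelah,BFK}]\label{l.exist}
In $L$ there is a selective independent family, which is defined by the same $\Sigma^1_2$ formula in every generic extension.
\end{lemma}

\begin{proof}
Start with a countable independent family which separates points, and list all decreasing sequences $(Y_n)$ of subsets of $\omega$ in type $\omega_1$. At stage $\alpha$ we have a countable independent family $\A_\alpha$. If all terms of the $\alpha$th sequence are dense for $\A_\alpha$, choose $C=\{n_0<n_1<\cdots\}$ with $n_0\in Y_0$ and $n_{k+1}\in Y_{n_k+1}$, such that $C$ meets each of the countably many basic sets in an infinite set. Then add to $\A_\alpha$ distinct new sets $A_0,A_1,\ldots\subseteq C$, keeping the family independent. Comeagre many sequences in $\mathcal P(C)^\omega$ will do.

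In the final family, $\bigcup_mA_m\subseteq C$ is open and dense, since a basic set mentions only finitely many $A_m$. So the final family is selective. If all choices are $<_L$-least, the usual calculation gives the $\Sigma^1_2$ definition.
\end{proof}

\subsection{Preservation}

Let $\A$ be selective. We say that a forcing \emph{preserves} $\A$ if it is proper and $\omega^\omega$-bounding, and every dense set in the extension includes a member of the ground model filter $\F$.

\begin{lemma}[Shelah \cite{Shelah}]\label{l.iter}
Let $\A$ be selective.
\begin{enumerate}[(a)]
\item If a forcing preserves $\A$, then $\A$ is selective in the extension.
\item Let $\PP_\delta$, $\delta\leq\omega_1$, be a countable support iteration in which each iterand is forced to preserve $\A$, provided $\A$ is still selective. Then $\PP_\delta$ preserves $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout, $\F$ is the filter of the ground model $V$.

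(a) Let $(Y_n)$ be a decreasing sequence of dense sets in the extension. By properness and Lemma \ref{l.sel}(b), some $C\in\F$ is almost contained in every $Y_n$. There is an increasing $f\in V$ with $C\setminus f(n)\subseteq Y_n$ for all $n$. Apply selectivity in $V$ to the sets $C\setminus f(n)$.

(b) We use induction on $\delta$. Successor steps follow from (a). Countable support iterations of proper $\omega^\omega$-bounding forcings are proper and $\omega^\omega$-bounding, and add no new reals at stage $\omega_1$. So let $0=\delta_0<\delta_1<\cdots$ be cofinal in $\delta$, and let $p$ force that $\dot a$ is dense.

Say that $r\in\PP_\delta$ \emph{$\alpha$-allows} $C\in\F$ if $r\restrict\alpha$ forces that for every $j$, some $r'\leq r$ with $r'\restrict\alpha\in\dot G_\alpha$ forces $C\cap j\subseteq\dot a$. For $\alpha<\delta$, the conditions which $\alpha$-allow some set are dense below $p$. To see this, given $r\leq p$, apply Lemma \ref{l.sel}(c) in $V[G_\alpha]$ to the finite sets which some extension of $r$ in $\PP_\delta/G_\alpha$ forces into $\dot a$. Shrink the resulting set to a member of $\F$, and strengthen $r\restrict\alpha$ to decide it.

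Let $M$ be a countable elementary submodel containing these objects, and let $C^*\in\F$ be almost contained in all members of $\F\cap M$. Choose $r_0\leq p$ in $M$ which $0$-allows a set in $M$. We may assume that this set includes $C^*$. We build $(M,\PP_{\delta_n})$-generic conditions $q_n$ with $q_{n+1}\restrict\delta_n=q_n$, and $\PP_{\delta_n}$-names $\dot r_n$ for a decreasing sequence in $\PP_\delta\cap M$, such that $q_n$ forces:
\begin{quote}
$\dot r_n\restrict\delta_n\in\dot G_{\delta_n}$; $\dot r_n$ forces $C^*\cap n\subseteq\dot a$; and $\dot r_n$ $\delta_n$-allows some $C\in M$ with $C^*\subseteq C$.
\end{quote}
Let $H$ be $\PP_{\delta_n}$-generic with $q_n\in H$. In $M[H]$ choose, for each $j$, a condition $r^j\leq r_n$ in $\PP_\delta/H$ which forces $C\cap j\subseteq\dot a$, lies in the $n$th dense open subset of $\PP_\delta$ in $M$, and $\delta_{n+1}$-allows some $C_j$. Then $r^j$ also $\delta_{n+1}$-allows $(C\cap j)\cup C_j$, and $r^j,C_j\in M$. By Lemma \ref{l.sel}(b) in $M[H]$, there is $C'\in\F\cap M$ with $C'\setminus j\subseteq C_j$ for infinitely many $j$. Take such a $j>n$ with $C^*\setminus j\subseteq C'$. Then $C^*\subseteq(C\cap j)\cup C_j$, and we let $r_{n+1}=r^j$.

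The proper iteration lemma \cite[Lemma 31.17]{Jech} provides $q_{n+1}$. As in the proof of that lemma, $\bigcup_nq_n$ forces every $\dot r_n$ into the generic filter. So it forces $p\in\dot G$ and $C^*\subseteq\dot a$.
\end{proof}

\section{Theorem B: Vitali sets and complete Mammen spaces}

In this section we work in ZF+DC. We view $\mathcal P(\omega)$ as a group under symmetric difference, written $+$. A (proper) filter on $\omega$ is \emph{free} if it contains the cofinite sets, and it \emph{decides} $Y$ if it contains $Y$ or $\omega\setminus Y$. The sets decided by a filter form a subgroup.

\begin{lemma}\label{l.vitali}
Let $F_n$, $n\in\omega$, be free filters such that every subset of $\omega$ is decided by one of them. Suppose there are sets $A_j\subseteq\omega$, $j\in\omega$, such that for each $n$ there are only finitely many $e\in[\omega]^{<\omega}$ for which $F_n$ decides $\sum_{j\in e}A_j$. Then there is a Vitali set.
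\end{lemma}

\begin{proof}
Define a homomorphism $a:\mathcal P(\omega)\to\mathcal P(\omega)$ by
$$
a(x)=\{k:|\{j\in x: j<k\text{ and }k\in A_j\}|\text{ is odd}\}.
$$
If $e$ is finite, then $a(e)$ differs finitely from $\sum_{j\in e}A_j$. So the subgroups
$$
T_n=\{x:F_n\text{ decides }a(x)\}
$$
cover $\mathcal P(\omega)$, and each of them contains only finitely many finite sets. Hence each $T_n$ has finite intersection with each class of $E_0$, the relation of equality modulo finite sets. Given an $E_0$-class, take the least $n$ such that $T_n$ meets it, and select the lexicographically least point of the intersection. This gives a transversal for $E_0$.

It is well known that this yields a Vitali set. Indeed, the Vitali equivalence relation has an injective Borel reduction to $E_0$ (see \cite{DJK}). The transversal gives an enumeration of each $E_0$-class, and from each Vitali class we select the point whose image is enumerated first.
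\end{proof}

\begin{proof}[Proof of Theorem B]
(1) By Lemma \ref{l.basic}(b), it suffices to consider a perfect irresolvable topology on $\omega$. Let $F_n$ be generated by the neighbourhoods of $n$ and the cofinite sets. Every set or its complement has an interior point, so every set is decided by some $F_n$. Let $H_n$ be the group of sets decided by $F_n$.

If some $H_n$ has finite index, then the Boolean algebra $\mathcal P(\omega)/F_n$ is finite, and any atom of it gives an ultrafilter extending $F_n$.

Suppose that all $H_n$ have infinite index. By Neumann's lemma \cite{Neumann}, whose proof uses no Choice, a group is not a finite union of subgroups of infinite index. So by DC we can choose
$$
A_j\notin\bigcup_{n\leq j}\big(H_n+\langle A_0,\dots,A_{j-1}\rangle\big)\qquad(j\in\omega).
$$
Then $\sum_{j\in e}A_j\notin H_n$ unless $e\subseteq n$, and Lemma \ref{l.vitali} applies.

(2) A maximal independent family $\A$ is infinite, so we can pick distinct $A_j\in\A$, $j\in\omega$. For $k,m\in\omega$, let $F_{k,m}$ be generated by the cofinite sets and by those basic sets $\A^s$ for which
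$$
k\in\A^s\quad\text{and}\quad \dom s\cap\{A_j:j\geq m\}=\emptyset.
$$
These basic sets are closed under finite intersections, so $F_{k,m}$ is a free filter. By maximality, every set is decided by some $F_{k,m}$.

Suppose $\max e\geq m$, and let $s$ be as above. We can extend $s$ to all $A_j$, $j\in e$, in two ways which differ only at $A_{\max e}$. This gives two basic subsets of $\A^s$, one contained in $\sum_{j\in e}A_j$ and one disjoint from it. So $F_{k,m}$ does not decide this sum, and Lemma \ref{l.vitali} applies.
\end{proof}

\begin{corollary}
If an inaccessible cardinal is consistent, then so is ZF+DC together with ``there is a non-principal ultrafilter on $\omega$, but no maximal independent family on $\omega$''.
\end{corollary}

\begin{proof}
There is no Vitali set in the extension of Solovay's model by a generic selective ultrafilter; see \cite{DT,LZ}.
\end{proof}

The same reasoning applies to the stronger fragments of the prime ideal theorem which are shown in \cite{KZ} not to yield Vitali sets. Theorem B also settles the Ramsey case of \cite[Question 4]{MT} in ZF+DC. If all sets are Ramsey, then there is neither a non-principal ultrafilter on $\omega$ \cite{Mathias} nor a Vitali set \cite{HLZ}, and so there is no countable complete Mammen space.

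\section{Destroying all ultrafilters at once}

In this section we work in ZFC.

\subsection{Notation and the forcing}

A \emph{system} on a set $I\neq\emptyset$ is a family $\UU=(\mathcal U_i)_{i\in I}$ of non-principal ultrafilters on $\omega$. Let $X_I=2^{I\times\omega}$, with the product topology. The $i$th \emph{row} of $x\in X_I$ is $x(i,\cdot)$.

A \emph{pattern} for $\UU$ is a family $\pi=(\pi_i)_{i\in I}$ of partial functions from $\omega$ to $\omega$ such that $\dom\pi_i\in\mathcal U_i$, no fibre of $\pi_i$ is in $\mathcal U_i$, and $\pi_i=\id$ for all but countably many $i$. It is \emph{onto} if every $\pi_i$ is onto $\omega$. The image ultrafilters $\pi_i(\mathcal U_i)$ form a system $\pi\UU$. If $\rho$ is a pattern for $\pi\UU$, then $\rho\pi=(\rho_i\circ\pi_i)_{i\in I}$ is a pattern for $\UU$.

A map $f:X_I\to X_I$ \emph{follows} $\pi$ if
$$
f(y)(i,n)=y(i,\pi_i(n))\qquad\text{for all }y\in X_I,\ i\in I,\ n\in\dom\pi_i.
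$$
It is \emph{supported by} $J\subseteq I$ if it is the product of a map $X_J\to X_J$ with the identity on $X_{I\setminus J}$. Note that a map which follows an onto pattern is injective.

\begin{definition}
A \emph{chart} for $\UU$ is a continuous injection $f:X_I\to X_I$ which is supported by a countable set and follows a pattern for $\UU$. Let $\Q(\UU)$ be the set of charts, with $f\leq g$ if $\ran f\subseteq\ran g$.
\end{definition}

When $I$ is a singleton, this is a variant of the forcing in \cite{Shelah}. Two patterns followed by a chart $f$ agree where both are defined. So the system $\UU^f=\pi\UU$ does not depend on which pattern $\pi$ we use.

If $\tau$ is an onto pattern and $u\in X_I$, let $e[\tau,u]$ be the chart which follows $\tau$ and has the constant value $u(i,n)$ at each coordinate $(i,n)$ with $n\notin\dom\tau_i$. The \emph{shift by $d$ on} a finite set $K\subseteq I$ is the onto pattern which is $n\mapsto n-d$ (for $n\geq d$) on the rows in $K$, and the identity on the other rows.

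\begin{lemma}\label{l.chart}
Let $g\in\Q(\UU)$.
\begin{enumerate}[(a)]
\item The map $h\mapsto g\circ h$ is an isomorphism of $\Q(\UU^g)$ onto the cone below $g$.
\item If $O\subseteq X_I$ is open and meets $\ran g$, then $\ran f\subseteq O$ for some $f\leq g$.
\item If $g$ is supported by $J$, then some $f\leq g$ is supported by $J$ and follows an onto pattern.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ follow $\pi$.

(a) If $h$ follows $\rho$, then $g\circ h$ follows $\rho\pi$. Conversely, let $f\leq g$ follow $\sigma$. By compactness $h=g^{-1}\circ f$ is a continuous injection, and it has countable support. For $n\in\dom\pi_i\cap\dom\sigma_i$ we have $h(y)(i,\pi_i(n))=y(i,\sigma_i(n))$ for all $y$. So $\rho_i(\pi_i(n))=\sigma_i(n)$ is well defined for these $n$. This gives a pattern $\rho$ for $\pi\UU$, and $h$ follows it. The order is preserved in both directions because $g$ is injective.

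(b) Take $u$ with $g(u)\in O$, and let $f=g\circ e[\theta,u]$, where $\theta$ is a large shift on a large finite set.

(c) We may assume $\pi_i=\id$ for $i\notin J$. Let $\tau_i:\ran\pi_i\to\omega$ be the increasing bijection, and take $f=g\circ e[\tau,0]$.
\end{proof}

By (b), for each coordinate the charts which are constant at that coordinate are dense. These constant values define the generic point $\dot x\in X_I$. It also follows from (b) that for clopen $P\subseteq X_I$,
\begin{equation}\label{eq.clopen}
f\Vdash\dot x\in P\iff\ran f\subseteq P.
\end{equation}

\begin{lemma}\label{l.flip}
Let $g\in\Q(\UU)$ and $i\in I$. There is $D\in\mathcal U_i$ with the following property. For every generic $H\ni g$ there is a generic $H'\ni g$ with $V[H']=V[H]$, such that the two generic points differ at $(i,n)$ for all $n\in D$.
\end{lemma}

\begin{proof}
Let $g$ follow $\pi$, and let $D=\dom\pi_i$. Let $\varphi:X_I\to X_I$ flip all bits of row $i$. If $h$ is a chart for $\UU^g$, then so is $\varphi\circ h\circ\varphi$, with the same pattern and with range $\varphi[\ran h]$. So $g\circ h\mapsto g\circ\varphi\circ h\circ\varphi$ is an automorphism of the cone below $g$. If $n\in D$ and $g\circ h$ has constant value $\varepsilon$ at $(i,n)$, then $h$ has constant value $\varepsilon$ at $(i,\pi_i(n))$. Hence the image of $g\circ h$ has constant value $1-\varepsilon$ at $(i,n)$. Let $H'$ be generated by the image of the part of $H$ below $g$.
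\end{proof}

\subsection{Fusion}

A naive fusion may shrink the domains of the patterns to sets outside the ultrafilters. For a single ultrafilter, Shelah overcomes this by running two constructions against each other. We will run continuum many constructions at the same time and select one afterwards. A related counting argument is used for saturated ideals in \cite{Cancino}.

Fix a countable $M\prec H(\chi)$, with $\chi$ large and $\UU\in M$. Write $J=I\cap M$ as an increasing union of non-empty finite sets $J_k$. The charts, patterns and clopen sets in $M$ involve only rows in $J$.

A \emph{run} produces onto patterns $\sigma^k\in M$ for $\UU$, and non-empty finite sets $\GG_k\subseteq M$ of charts which follow $\sigma^k$. It will be clear that for $j\leq k$ we have $\sigma^k=\tau^{j,k}\sigma^j$, where $\tau^{j,k}\in M$ is an onto pattern for $\sigma^j\UU$. Stage $k$ consists of the three steps below. The choices in (F1) and (F3) are left open, and will depend on the application. At stage $0$ we let $\mathcal P_0=\{\id\}$ and $\bar\sigma^0=\id$, and go directly to (F3).

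\begin{enumerate}[(F1)]
\item A \emph{request} is a triple $(j,g,w)$ with $j<k$, $g\in\GG_j$ and $w\in2^{J_j}$. For each request, choose a point $u\in X_I\cap M$ whose $i$th row is constantly $w(i)$ for every $i\in J_j$, and a clopen set $O\in M$ containing $u$.

\item Let $\theta$ be the shift by $d$ on $J_d$, and for each request let $e=e[\theta\tau^{j,k-1},u]$. At any given coordinate in $J\times\omega$, the chart $e$ is constant and agrees with $u$ once $d$ is large. So we can fix $d\geq k$ such that, for all requests, $\ran e\subseteq O$ and $g\circ e$ is constant at all coordinates in $J_k\times k$. Let $\mathcal P_k$ be the set of these charts $g\circ e$. They all follow $\bar\sigma^k=\theta\sigma^{k-1}$.

\item Choose a chart $h\in M$ for $\bar\sigma^k\UU$ which follows an onto pattern $\rho\in M$. Let $\sigma^k=\rho\bar\sigma^k$ and $\GG_k=\{p\circ h:p\in\mathcal P_k\}$. We call $g\circ e\circ h$ the \emph{answer at stage $k$} to the request $(j,g,w)$.
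\end{enumerate}

By Lemma \ref{l.chart}(c), the demand that $\rho$ be onto can always be met by strengthening $h$, without enlarging its support.

\begin{lemma}[Fusion]\label{l.fusion}
For every run and every infinite $Z\subseteq\omega$ there are $k_0<k_1<\cdots$ in $Z$, a chart $q\in\Q(\UU)$, and locally constant maps $y\mapsto g^y_l$ from $X_I$ to $\GG_{k_l}$, such that for all $y$ and $l$:
\begin{enumerate}[(a)]
\item $q(y)\in\ran g^y_l$;
\item $g^y_{l+1}$ is the answer at stage $k_{l+1}$ to a request of the form $(k_l,g^y_l,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in J$ and $k\geq1$, let
$$
L^i_k=\dom\sigma^{k-1}_i\setminus\dom\sigma^k_i.
$$
For fixed $i$ these sets are pairwise disjoint, and none is in $\mathcal U_i$. Suppose $i\in J_k$. Then $L^i_k\neq\emptyset$, because $\sigma^{k-1}_i$ is onto and the shift is undefined at $0$. Also $k\cap\dom\sigma^k_i=\emptyset$, because the members of $\GG_k$ are constant on $J_k\times k$. In particular $\bigcap_k\dom\sigma^k_i=\emptyset$.

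Take an uncountable almost disjoint family of infinite sets $z\subseteq Z\setminus\{0\}$, none containing two consecutive integers. For each $i\in J$, at most one of them satisfies $\bigcup_{k\in z}L^i_k\in\mathcal U_i$. Since $J$ is countable, we can fix $z=\{k_0<k_1<\cdots\}$ for which this holds for no $i\in J$.

For $i\in J$, let $l(i)$ be least with $i\in J_{k_{l(i)}}$. For $l\geq l(i)$, let
$$
E^i_l=\bigcup\{L^i_k:k_l<k<k_{l+1}\}.
$$
These sets are non-empty, pairwise disjoint, and not in $\mathcal U_i$. Their union is $\dom\sigma^{k_{l(i)}}_i\setminus\bigcup_{k\in z}L^i_k$, which is in $\mathcal U_i$. So we get an onto pattern $\pi$ for $\UU$ by letting $\pi_i$ have the value $l-l(i)$ on $E^i_l$, and $\pi_i=\id$ for $i\notin J$.

Given $y\in X_I$, define $w_l\in2^{J_{k_l}}$ by $w_l(i)=y(i,l-l(i))$. Let $g^y_0$ be a fixed member of $\GG_{k_0}$, and let $g^y_{l+1}$ be the answer at stage $k_{l+1}$ to $(k_l,g^y_l,w_l)$. Each $g^y_l$ depends on only finitely many coordinates of $y$, all in $J\times\omega$. The charts $g^y_l$ are decreasing and supported by $J$, and $g^y_l$ is constant on $J_{k_l}\times k_l$. So there is a unique point $q(y)\in\bigcap_l\ran g^y_l$ which agrees with $y$ outside $J\times\omega$. The map $q$ is continuous and supported by $J$.

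It remains to see that $q$ follows $\pi$. Let $n\in E^i_l$. We have $q(y)=g^y_l(e(y'))$ for some $y'$, where $e$ is the chart used in (F2) for the request $(k_l,g^y_l,w_l)$ at stage $k_{l+1}$. Now $n'=\sigma^{k_l}_i(n)$ is defined, but $n'\notin\dom\tau_i^{k_l,k_{l+1}-1}$. Therefore
$$
q(y)(i,n)=e(y')(i,n')=u(i,n')=w_l(i)=y(i,\pi_i(n)).
$$
As $\pi$ is onto, $q$ is injective, and so it is a chart.
\end{proof}

\begin{prop}\label{p.proper}
$\Q(\UU)$ is proper and $\omega^\omega$-bounding. If $p\Vdash\dot a\subseteq\omega$, then there are $q\leq p$ and a continuous $a:X_I\to\mathcal P(\omega)$ such that, when the cone below $q$ is identified with $\Q(\UU^q)$, it is forced that $\dot a$ is the value of $a$ at the generic point of $\Q(\UU^q)$.
\end{prop}

\begin{proof}
By Lemma \ref{l.chart}(a) it suffices to work below the trivial condition. Take $M$ as above with $\dot a\in M$, and list the dense open subsets of $\Q(\UU)$ in $M$ as $\mathcal D_0,\mathcal D_1,\dots$. For $p\in\mathcal P_k$ and $j\leq k$, the set of $h$ with $p\circ h\in\mathcal D_j$ is dense open in $\Q(\bar\sigma^k\UU)$. So there is a run with $\GG_k\subseteq\mathcal D_0\cap\dots\cap\mathcal D_k$ for all $k$. Apply Lemma \ref{l.fusion} with $Z=\omega$.

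Fix $l$. Every member of $\Q(\UU^q)$ has an extension $h$ on whose range $y\mapsto g^y_l$ is constant, and then $q\circ h$ is below this constant value. So the finite set $\GG_{k_l}\subseteq M$ is predense below $q$. Hence $q$ is $M$-generic, and leaves only finitely many possible values for each name in $M$ for an integer. This proves the first statement.

For the second, given $n$, take $l$ such that all members of $\GG_{k_l}$ decide whether $n\in\dot a$. Put $n\in a(y)$ if and only if $g^y_l\Vdash n\in\dot a$.
\end{proof}

\subsection{Preserving the independent family}

Fix a selective independent family $\A$, with filter $\F$. The goal of this subsection is:

\begin{theorem}\label{t.pres}
$\Q(\UU)$ preserves $\A$, for every system $\UU$.
\end{theorem}

Call a continuous map $a:X_I\to\mathcal P(\omega)$ \emph{$\UU$-dense} if $\bigcup_{x\in\ran f}a(x)$ is dense for every $f\in\Q(\UU)$. By \eqref{eq.clopen}, this says that $a(\dot x)$ is forced to be dense. If $a$ is $\UU$-dense and $g$ is a chart, then $a\circ g$ is $\UU^g$-dense. By Proposition \ref{p.proper}, Theorem \ref{t.pres} holds for all systems on $I$ once we know:
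\begin{quote}
$(*)_I$ If $\UU$ is a system on $I$ and $a$ is $\UU$-dense, then there are $q\in\Q(\UU)$ and $C\in\F$ such that $C\subseteq a(x)$ for all $x\in\ran q$.
\end{quote}
We begin with finite $I$, where the argument is close to Shelah's.

\begin{lemma}\label{l.one}
Let $I$ be finite, let $a$ be $\UU$-dense, and let $B$ be a basic set. Then there are $h\in\Q(\UU)$ and a basic set $B'\subseteq B$ such that $B'\subseteq a(x)$ for all $x\in\ran h$.
\end{lemma}

\begin{proof}
Choose $0=\ell_0<\ell_1<\cdots$ such that $a(x)\cap j$ depends only on $x\restrict(I\times\ell_j)$. By Lemmas \ref{l.chart}(b) and \ref{l.sel}(a), the sets
$$
Y_j=\bigcap_{s\in2^{I\times\ell_j}}\ \bigcup_{x\supseteq s}a(x)
$$
are dense, and they are decreasing. Take $C=\{n_0<n_1<\cdots\}\in\F$ as in Definition \ref{d.sel}. Let $m_0=0$ and $m_{k+1}=\ell_{n_k+1}$. Then every $s\in2^{I\times m_k}$ has an extension $s^+\in2^{I\times m_{k+1}}$ such that $n_k\in a(x)$ for all $x\supseteq s^+$.

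Choose $|I|+1$ pairwise disjoint basic subsets $B'$ of $B\cap C$. The corresponding sets
$$
T(B')=\bigcup\{[m_k,m_{k+1}):n_k\in B'\}
$$
are pairwise disjoint. So we can fix $B'$ such that $T(B')$ belongs to no $\mathcal U_i$. For all $i$, let $\pi_i$ be the increasing bijection from $\omega\setminus T(B')$ to $\omega$. Define $h(y)$ on the blocks $I\times[m_k,m_{k+1})$ by recursion on $k$. If $n_k\notin B'$, follow $\pi$. If $n_k\in B'$, extend the part $s$ defined so far to $s^+$. Then $h$ is as required.
\end{proof}

\begin{lemma}\label{l.finite}
$(*)_I$ holds when $I$ is finite.
\end{lemma}

\begin{proof}
Take $M$ containing $\UU$, $a$ and $\A$, and list the basic sets in $M$ as $B_0,B_1,\dots$. In step (F3) of stage $k$, choose $h$ and basic sets $B_{j,k}\subseteq B_j$ for $j\leq k$, all in $M$, such that
$$
B_{j,k}\subseteq a(p(h(y)))\qquad\text{for all }j\leq k,\ p\in\mathcal P_k,\ y\in X_I.
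$$
To do so, go through the pairs $(j,p)$ one by one. Each time, apply Lemma \ref{l.one} to $a\circ p\circ h'$, where $h'$ is the chart obtained so far, and to the basic subset of $B_j$ obtained so far.

Apply Lemma \ref{l.fusion} with $Z=\omega$. The open set $C=\bigcup_l\bigcup_{j\leq k_l}B_{j,k_l}$ is contained in $a(x)$ for all $x\in\ran q$. To see that $C$ is dense, let $\A^s$ be basic, and let $s'$ be the restriction of $s$ to $M\cap\dom s$. Then $\A^{s'}=B_j$ for some $j$. For $k_l\geq j$, write $B_{j,k_l}=\A^t$ with $t\in M$. As $t$ is compatible with $s'$ and $\dom t\subseteq M$, it is compatible with $s$. So $\A^s$ meets $C$.
\end{proof}

The pigeonhole argument in Lemma \ref{l.one} fails for infinite $I$, since there are countably many ultrafilters such that every basic set belongs to one of them. We will instead treat finitely many rows at a time, and keep the remaining rows free for later use.

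\begin{lemma}\label{l.head}
Let $a$ be $\UU$-dense, and let $K\subseteq I$ be finite and non-empty. There are $C\in\F$ and a chart $h$ supported by $K$ such that
$$
(\forall v\in X_K)(\exists t\in X_{I\setminus K})\ C\subseteq a(h(v,t)).
$$
This remains true if $h$ is strengthened to another chart supported by $K$.
\end{lemma}

\begin{proof}
For non-empty clopen $O\subseteq X_{I\setminus K}$, let $a_O(v)=\bigcup_{t\in O}a(v,t)$. This map is continuous. It is $(\UU\restrict K)$-dense, because the product of a chart for $\UU\restrict K$ with a chart on the other rows having range in $O$ is a chart for $\UU$.

Force with $\Q(\UU\restrict K)$, and let $v^*$ be the generic point. By Lemma \ref{l.finite} this forcing preserves $\A$, so $\A$ remains selective. In the extension, let $R$ be the set of finite $e\subseteq\omega$ for which the clopen set
$$
O_e=\{t:e\subseteq a(v^*,t)\}
$$
is non-empty. Clopen sets are coded in the ground model, so for $e\in R$ the set $\{n:e\cup\{n\}\in R\}=a_{O_e}(v^*)$ is dense. By Lemma \ref{l.sel}(c) we have $[C]^{<\omega}\subseteq R$ for some dense $C$, which we may take in the ground model filter $\F$.

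Let $f\in\Q(\UU\restrict K)$ force this for a particular $C$. By \eqref{eq.clopen}, for each $j$ the range of $f$ is contained in the clopen set $\{v:(\exists t)\ C\cap j\subseteq a(v,t)\}$. By compactness of $X_{I\setminus K}$, the chart $h=f\times\id$ is as required. The last statement holds because only the range of $f$ matters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pres}]
We prove $(*)_I$. Take $M$ containing $\UU$, $a$ and $\A$, and let $C^*\in\F$ be almost contained in every member of $\F\cap M$. We construct a run, together with sets $C_k\in\F\cap M$ and integers $0=m_0<m_1<\cdots$.

In step (F3) of stage $k$, apply Lemma \ref{l.head} inside $M$ with $K=J_k$, once for each $p\in\mathcal P_k$. Each time it is applied to $a\circ p\circ h'$, where $h'$ is the chart obtained so far. By the last statement of that lemma, we get one chart $h$ supported by $J_k$ and one set $C_k$ such that
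\begin{equation}\label{eq.promise}
(\forall g\in\GG_k)(\forall v\in X_{J_k})(\exists t\in X_{I\setminus J_k})\ C_k\subseteq a(g(v,t)).
\end{equation}
Then choose $m_{k+1}>m_k$ with $C^*\setminus m_{k+1}\subseteq C_k$.

In step (F1) of stage $k$, consider a request $(j,g,w)$. By \eqref{eq.promise} for $j$, there is $u\in M$ with the prescribed constant rows and with $C_j\subseteq a(g(u))$. Use this $u$ and
$$
O=\{x:C_j\cap m_k\subseteq a(g(x))\}.
$$
Then every $x$ in the range of the answer to this request satisfies
\begin{equation}\label{eq.interval}
C^*\cap[m_{j+1},m_k)\subseteq a(x).
\end{equation}

When the run is complete, apply Lemma \ref{l.sel}(b) to the sets $\omega\setminus m_{j+1}$. This gives $C'\in\F$ such that
$$
Z=\{k:C'\cap[m_k,m_{k+1})=\emptyset\}
$$
is infinite. Apply Lemma \ref{l.fusion} to $Z$. If $x\in\ran q$, then \eqref{eq.interval} holds with $j=k_l$ and $k=k_{l+1}$ for every $l$. Above $m_{k_0}$, the only intervals left out are the $[m_{k_l},m_{k_l+1})$, and $C'$ misses these. So $a(x)$ includes $(C^*\cap C')\setminus m_{k_0}$, which is in $\F$.
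\end{proof}

\section{Theorems A and C: A model without ultrafilters}

\subsection{A homogeneous iteration}

Let $I$ be the set of pairs $(\mathcal U,\xi)$, where $\mathcal U$ is a non-principal ultrafilter on $\omega$ and $\xi<\omega_1$. Let $\UU$ be the system which assigns $\mathcal U$ to $(\mathcal U,\xi)$, and let $\Q^*=\Q(\UU)$. From now on we identify equivalent conditions.

The forcing $\Q^*$ is definable without parameters, and it is \emph{isomorphic to each of its cones}. Indeed, $\UU^g$ differs from $\UU$ at only countably many indices. So each ultrafilter still occurs exactly $\aleph_1$ times in $\UU^g$, and the two systems differ by a permutation of $I$. Now use Lemma \ref{l.chart}(a).

Let $\PP=\PP_{\omega_1}$ be the countable support iteration which at each stage forces with the $\Q^*$ of the current model. The next lemma is a standard argument; compare \cite{DF}.

\begin{lemma}[ZFC]\label{l.homog}
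If $p\in\PP$ and $G$ is $\PP$-generic over $V$, then there is a generic $G'\ni p$ such that $V[G'_\alpha]=V[G_\alpha]$ for all $\alpha\leq\omega_1$.
\end{lemma}

\begin{proof}
By recursion we define isomorphisms $\Psi_\alpha$ from $\PP_\alpha$ onto the cone below $p\restrict\alpha$, commuting with restrictions. Since the iterand $\dot\Q_\alpha$ is definable without parameters, $\Psi_\alpha$ takes names for its elements to names for its elements. Let $\dot\psi_\alpha$ name an isomorphism of $\dot\Q_\alpha$ onto its cone below $p(\alpha)$, namely the identity if $p(\alpha)$ is trivial. Let $\Psi_{\alpha+1}(r)(\alpha)$ name $\dot\psi_\alpha(\Psi_\alpha(r(\alpha)))$. These maps and their inverses enlarge supports by at most the support of $p$, so they pass through limit stages. Let $G'$ be generated by $\Psi_{\omega_1}[G]$.
\end{proof}

\subsection{The model}

Let the ground model be $L$, let $\A$ be given by Lemma \ref{l.exist}, and let $G$ be $\PP$-generic. Write $W=L[G]$ and $W_\alpha=L[G_\alpha]$. By Theorem \ref{t.pres} and Lemma \ref{l.iter}, $\PP$ preserves $\A$, and $\A$ is selective in $W$. Every real of $W$ lies in some $W_\alpha$ with $\alpha<\omega_1$. By properness, the same is true of every countable sequence of ordinals.

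Fix a cardinal $\lambda$ so large that each $G_\alpha$ is coded by a set $c_\alpha\subseteq\lambda$ with $W_\alpha=L[c_\alpha]$. Let
$$
S=\langle\mathcal P(\lambda)\cap W_\alpha:\alpha<\omega_1\rangle
\qquad\text{and}\qquad
N=\hod^W\Big(\{S\}\cup\bigcup\ran S\Big).
$$
Thus $N$ consists of the sets which are hereditarily definable in $W$ from $S$ and a parameter in some $W_\alpha$, $\alpha<\omega_1$. It is a model of ZF which includes all these $W_\alpha$, and so it contains all reals of $W$.

\begin{lemma}\label{l.trace}
Let $\alpha<\omega_1$, and let $Y\subseteq W_\alpha$ be a set definable in $W$ from $S$ and $c\in W_\alpha$. Then $Y\in W_\alpha$, and $Y$ is definable in $W_\alpha$ from $c$, $\lambda$ and $S\restrict\alpha$.
\end{lemma}

\begin{proof}
By the factor lemma for proper iterations, $W$ is an extension of $W_\alpha$ by the forcing $\PP$ as defined in $W_\alpha$, with intermediate models $W_{\alpha+\beta}$. The sequence $S$ is determined by $\lambda$, $S\restrict\alpha$ and the sequence of these models. So by Lemma \ref{l.homog}, applied in $W_\alpha$, each instance of the definition of $Y$ is decided by the trivial condition.
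\end{proof}

\begin{lemma}\label{l.dc}
$N$ satisfies DC.
\end{lemma}

\begin{proof}
It is enough to show that $N$ is closed under $\omega$-sequences in $W$. Let $(x_n)$ be such a sequence. Since $\omega_1$ is preserved, there is one $\alpha<\omega_1$ such that every $x_n$ is ordinal definable from $S$ and $c_\alpha$. Let $\gamma_n$ be the position of $x_n$ in the canonical well-ordering of the sets which are so definable. Then $(\gamma_n)\in W_\beta$ for some $\beta<\omega_1$, and so $(x_n)\in N$.
\end{proof}

\begin{theorem}\label{t.principal}
In $N$, every ultrafilter is principal.
\end{theorem}

\begin{proof}
We treat ultrafilters on $\omega$, on ordinals, and on arbitrary sets in turn. The last two steps follow the scheme of Blass \cite{Blass}.

\medskip

{\bf Claim 1:} Every ultrafilter on $\omega$ in $N$ is principal.

\medskip

Suppose $\mathcal V\in N$ is a counterexample, definable from $S$ and $c\in W_\alpha$. By Lemma \ref{l.trace}, $\mathcal U=\mathcal V\cap W_\alpha$ belongs to $W_\alpha$, and it is a non-principal ultrafilter there. So $i=(\mathcal U,0)$ is an index of the forcing $\Q^*$ of $W_\alpha$. Write $W_{\alpha+1}=W_\alpha[H]$, and let $x\subseteq\omega$ be the $i$th row of the generic point of $H$.

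By Lemma \ref{l.trace} again, $\mathcal V\cap W_{\alpha+1}$ is defined in $W_\alpha[H]$ by a formula $\psi$ with parameters $c$, $\lambda$ and $S\restrict(\alpha+1)$. \emph{All these parameters lie in $W_\alpha$.} Let $g\in H$ decide whether $\psi$ holds of the $i$th row of the generic point. Take $D\in\mathcal U$ and $H'\ni g$ from Lemma \ref{l.flip}, and let $x'$ be the $i$th row given by $H'$. Since $W_\alpha[H']=W_\alpha[H]$, we get
$$
x\in\mathcal V\iff x'\in\mathcal V.
$$
But the symmetric difference of $x$ and $x'$ includes $D$, and $D\in\mathcal V$. This is a contradiction.

\medskip

{\bf Claim 2:} Every ultrafilter on an ordinal in $N$ is principal.

\medskip

Suppose $\mathcal V\in N$ is a counterexample. It is countably complete in $N$, as otherwise it would have a non-principal image on $\omega$. By Lemma \ref{l.trace} we have $\mathcal V\cap W_\alpha\in W_\alpha$ for some $\alpha$. Since $W_\alpha\subseteq N$, this is a countably complete non-principal ultrafilter in $W_\alpha$. So $W_\alpha$ has a measurable cardinal, and hence contains $0^\#$. This is impossible in a set-generic extension of $L$.

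\medskip

Finally, let $\mathcal V$ be an ultrafilter in $N$ on an arbitrary set $Y$. For $y\in Y$, let $r(y)$ be the least $\alpha$ such that $y$ is ordinal definable in $W$ from $S$ and a member of $S(\alpha)$. The function $r:Y\to\omega_1$ is in $N$. By Claim 2, $r^{-1}\{\alpha\}\in\mathcal V$ for some $\alpha$. Every member of this set is ordinal definable from $S$ and $c_\alpha$, so the set is well-orderable in $N$. By Claim 2 again, $\mathcal V$ is principal.
\end{proof}

\begin{proof}[Proof of Theorem A]
$N$ satisfies ZF+DC by Lemma \ref{l.dc}. It contains $\A$ and has the same reals as $W$. So by Lemma \ref{l.sel}(a), it holds in $N$ that $\A$ is maximal and that every dense set of $\mathcal S_\A$ has dense interior. This gives (1), and (2) follows by Lemma \ref{l.basic}(a). Statement (3) is Theorem \ref{t.principal} together with Lemma \ref{l.basic}(c).
\end{proof}

\begin{proof}[Proof of Theorem C]
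We use the model $W$. There $\A$ is a $\Sigma^1_2$ maximal independent family. By \cite[Theorem 2.1]{BFK}, the existence of such a family implies the existence of a $\Pi^1_1$ one. A set is in $\mathcal S_\A$ if and only if each of its points lies in a basic subset of it, so $\mathcal S_\A$ is $\Sigma^1_2$. An ultrafilter on $\omega$ which is definable in $W$ from ordinals and reals belongs to $N$, and so is principal.
\end{proof}

\section{Open questions}

\subsection{Measures}
Lemma \ref{l.one} uses that an ultrafilter contains at most one of several disjoint sets. This has no counterpart for atomless measures, and we ask:

\begin{question}
Does a countable complete Mammen space yield, in ZF+DC, a finitely additive probability measure on $\mathcal P(\omega)$ which vanishes on finite sets?
\end{question}

\subsection{Stronger existence principles}
Our construction preserves a family fixed in advance. It leaves open the strength of principles which speak about all sets or all families.

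\begin{question}
If every infinite set is the universe of a complete Mammen space, must there be a non-principal ultrafilter? What if every independent family on $\omega$ extends to a maximal one?
\end{question}

\subsection{Beyond Vitali sets}
By Theorem B, the model $N$ contains a Vitali set.

\begin{question}
Does a maximal independent family yield, in ZF+DC, a Hamel basis for $\mathbb R$? Does it yield a transversal for every countable Borel equivalence relation?
\end{question}

\end{document}
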